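\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathcal{F}}
\newcommand{\deb}{\mathsf{de}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vp}{\mathbf{p}}
\newcommand{\sig}[1]{{#1}^{\sigma}}
\newcommand{\SemiSwapv}{\textsc{SemiSwap}$(v)$}
\renewcommand{\paragraph}[1]{\medskip\noindent\textbf{#1.}\ }

\title{A Short Proof of Polynomial Convergence for Debt Swapping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a \emph{debt swap}, two banks in a financial network exchange claims of equal face value. The swap is \emph{semi-positive} if one of the two gains and the other breaks even. Froese, Hoefer and Wilhelmi proved that, under edge-ranking clearing, a sequence of semi-positive swaps that all benefit a fixed bank $v$ has polynomial length.

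We prove this theorem from the definitions, with two short lemmas and one potential function. The proof needs no auxiliary networks and treats all non-saturating swaps alike. It bounds the length by $(m^3+m)/2$ in networks with $m$ edges, and we show that the cubic order is optimal.

For arbitrary monotone clearing, we also give short proofs that no swap benefits both creditors, and that the semi-positive swaps are exactly the Pareto-improving ones.
\end{abstract}

\section{Introduction}

What a claim is worth to a bank depends on the whole network of debts around it. Two banks that exchange claims with the same face value can therefore change the assets of many others. Sometimes one partner gains and the other loses nothing, because the money she gives up comes back to her through the network. Such a \emph{semi-positive} swap may open the way to further ones, and it is natural to ask how long this can go on.

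Froese, Hoefer and Wilhelmi~\cite{FHW} study the case in which each bank pays her debts in a fixed order of priority and each swap strictly benefits a given bank $v$. Their main theorem~\cite[Theorem~4.6]{FHW} states that every such sequence has polynomial length, whatever the size of the liabilities, and that a local optimum can be reached in polynomial time. We give a simpler proof of this theorem in the same generality.

\paragraph{Contribution and Techniques}
The model is recalled in Section~\ref{sec:model}. The proof then takes three steps.
\begin{enumerate}
\item A semi-positive swap lowers no payment. To see this, we apply the new clearing map to the coordinate-wise maximum of the old and the new assets (Lemma~\ref{lem:pareto}). Hence at most $m$ swaps cause a further edge to be paid in full.
\item In any other swap, all gains lie on one path between the two creditors. To see this, we follow a gain backwards to its origin (Lemma~\ref{lem:path}).
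\item Each of these other swaps lowers an integer between $0$ and $\binom m2$, namely the sum of the payment ranks of the edges that join the path downstream of $v$ (Theorem~\ref{thm:main}).
\end{enumerate}
Table~\ref{tab:compare} shows what these steps replace. The counts in~\cite{FHW} multiply to $O(m^4)$ swaps. Ours give $O(m^3)$, and Proposition~\ref{prop:tight} provides a matching lower bound.

We also reprove the two characterization theorems of~\cite{FHW} for all monotone rules (Theorem~\ref{thm:char}). Neither this nor the lower bound is used for the main theorem. We do not consider the hardness results of~\cite{FHW}.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c||p{0.5\textwidth}|p{0.3\textwidth}}
Step & Proof in~\cite{FHW} & This paper\\ \hline\hline
1 & Separation into pre- and difference networks, source-sink equivalency for banks and edges (Lemma~3.4, Corollary~3.5, Theorem~3.11, appendix) & One maximum of two vectors\\ \hline
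2 & Linearity of sources and balance conditions in the auxiliary network (Lemma~3.8, Proposition~4.2, appendix) & One backward walk\\ \hline
3 & Three classes of extension swaps, phases within periods, two counting arguments (Definition~4.3, Lemma~4.5, Theorem~4.6) & One potential
\end{tabular}
\caption{Ingredients of the two proofs}
\label{tab:compare}
\end{table}

\paragraph{Related Work}
The clearing model is due to Eisenberg and Noe~\cite{EN}. Cs\'oka and Herings~\cite{CH} and Bertschinger, Hoefer and Schmand~\cite{BHS} study it with monotone and ranking-based payments. Papp and Wattenhofer~\cite{PW} introduced debt swaps. For proportional payments they showed that the two creditors cannot both gain and that semi-positive swaps harm nobody. Their method of cutting the network open into sources and sinks is extended in~\cite{FHW}. Later work on claims trades~\cite{HVW,HHW} obtains analogous statements by reduction to these results. We know of no proof of the convergence theorem other than the one in~\cite{FHW}.

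Several ideas below come from~\cite{FHW}: the use of acyclic active edges, the division of a sequence into periods, and the observation that banks downstream of $v$ only trade for edges that pay less. The statement of Lemma~\ref{lem:path} is a variant of their description of extension swaps. Our contribution lies in the direct proofs of the lemmas, the potential, and the tight bound. The tools themselves are familiar. Lemma~\ref{lem:pareto} is a comparison of extremal fixed points in the spirit of Milgrom and Roberts~\cite{MR}, and Besting, Hoefer and Huth~\cite{BHH} use a coordinate-wise minimum to compare minimal clearing states. Replacing values by ranks to get a small potential is known from congestion games~\cite{IMNSS,ARV}.

\section{Model and Preliminaries}
\label{sec:model}

We use the model of~\cite{FHW}.

\paragraph{Financial Networks}
A \emph{financial network} $\F$ has a finite set $V$ of banks and a set $E$ of $m$ directed edges. Parallel edges are allowed, and loops are not. Edge $e$ leads from its debtor $\deb(e)$ to its creditor and carries a positive integer \emph{liability} $l_e$. Bank $w$ has incoming edges $E^-(w)$, outgoing edges $E^+(w)$ of total liability $L_w$, and integer \emph{external assets} $a^x_w\ge0$.

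A bank $w$ with assets $t\ge 0$ pays $f_e(t)\in[0,l_e]$ on each $e\in E^+(w)$. The functions $f_e$ form a \emph{monotone rule} if they are continuous and non-decreasing and $\sum_{e\in E^+(w)}f_e(t)=\min\{t,L_w\}$. A monotone rule is an \emph{edge-ranking rule} if each bank has a fixed order on her outgoing edges and pays nothing on an edge until all earlier ones are paid in full.

For $\vb\in\mathbb{R}^V_{\ge0}$ let
\[
\Phi_w(\vb)=a^x_w+\sum_{e\in E^-(w)}f_e(b_{\deb(e)}).
\]
The map $\Phi$ is continuous, bounded, and monotone in the coordinate-wise order. Its fixed points are called \emph{feasible}. A monotone self-map of a complete lattice, here a large cube, has a greatest fixed point~\cite{Tarski}. The \emph{clearing state} of $\F$ consists of the greatest feasible vector $\va$, the \emph{assets}, and of the \emph{payments} $p_e=f_e(a_{\deb(e)})$. We have
\begin{equation}\label{eq:tarski}
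\vb\le\Phi(\vb)\quad\Longrightarrow\quad\vb\le\va,
\end{equation}
because the iterates of $\Phi$ on such a vector $\vb$ increase to a feasible vector.

\paragraph{Debt Swaps}
Edges keep their identity in a swap. In particular, each edge retains its debtor and its payment function.

\begin{definition}[Debt Swap]
Let $e_1=(u_1,v_1)$ and $e_2=(u_2,v_2)$ have equal liabilities and four distinct endpoints. The \emph{debt swap} $\sigma$ of these edges makes $v_2$ the creditor of $e_1$ and $v_1$ the creditor of $e_2$.
\end{definition}

A superscript $\sigma$ marks objects after the swap. Note that $\sig\Phi_w=\Phi_w$ for all $w\notin\{v_1,v_2\}$. Bank $w$ \emph{profits} if $\sig a_w>a_w$ and \emph{loses} if $\sig a_w<a_w$. Edge $e$ \emph{rises} if $\sig p_e>p_e$.

\begin{definition}[Swap Types]
A swap is \emph{positive} if $v_1$ and $v_2$ both profit, and \emph{semi-positive} if one of them profits and the assets of the other are unchanged. It is \emph{Pareto-improving} if some bank profits and none loses, and \emph{$v$-improving} if bank $v$ profits.
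\end{definition}

\begin{example}\rm
Take edges $e_1=(u_1,v_1)$, $e_2=(u_2,v_2)$, $(v_1,v)$ and $(v,v_2)$, each with liability $5$. Give external assets $1$ to $u_1$, $3$ to $u_2$, and none to the others. Swapping $e_1$ and $e_2$ changes the assets of $(v_1,v,v_2)$ from $(1,1,4)$ to $(3,3,4)$. The swap is semi-positive, and it is $v$-improving although $v$ takes no part in it.\hfill$\blacksquare$
\end{example}

\section{Characterization}
\label{sec:char}

This section applies to every monotone rule.

\subsection{Structural Properties}

\begin{lemma}[No Losses]\label{lem:pareto}
If neither $v_1$ nor $v_2$ loses in a swap $\sigma$, then $\sig\va\ge\va$, and hence $\sig\vp\ge\vp$.
\end{lemma}

\begin{proof}
Let $b_w=\max\{a_w,\sig a_w\}$ for each bank $w$. If $w$ does not lose, then $b_w=\sig\Phi_w(\sig\va)\le\sig\Phi_w(\vb)$. If $w$ loses, then $w\notin\{v_1,v_2\}$, so $b_w=\Phi_w(\va)=\sig\Phi_w(\va)\le\sig\Phi_w(\vb)$. Applying~\eqref{eq:tarski} in $\sig\F$ gives $\va\le\vb\le\sig\va$.
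\end{proof}

\subsection{Existence of Debt Swaps}

The main theorem needs nothing further from this section. For completeness, we recover Theorems~3.7 and~3.11 of~\cite{FHW}.

\begin{theorem}\label{thm:char}
Under any monotone rule, (1) no debt swap is positive, and (2) the semi-positive swaps are exactly the Pareto-improving ones.
\end{theorem}

The proof is in Appendix~\ref{app}. Its one additional ingredient is conservation of money, as in~\cite{EN}. Write $|\vb|=\sum_w b_w$. Summing all payments by debtor shows that
\begin{equation}\label{eq:conserve}
|\vb|-|\Phi(\vb)|=\sum_{w\in V}\max\{b_w-L_w,0\}-\sum_{w\in V}a^x_w .
\end{equation}

\section{Debt Swap Dynamics}
\label{sec:dyn}

From now on all banks use edge-ranking rules. Given a network and a bank $v$, the problem \SemiSwapv\ asks for a sequence of $v$-improving semi-positive swaps after which no such swap remains.

\paragraph{Characterization}
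Edge $e$ is \emph{saturated} if $p_e=l_e$. The first unsaturated edge in a bank's ranking, if there is one, is her \emph{active} edge. Active edges form no cycle, since adding a small $\varepsilon>0$ to the assets of each bank on such a cycle would give a feasible vector above $\va$. Following active edges from a bank $w$ for as long as possible thus yields a unique simple path $P(w)$.

A swap is \emph{saturating} if it saturates a previously unsaturated edge. In a semi-positive swap, we always choose the indices so that $v_1$ profits.

\begin{lemma}[One Path]\label{lem:path}
Let $\sigma$ be semi-positive and not saturating, and let $Q$ be the path $P(v_1)$ in $\F$. Then
\begin{enumerate}
\item[(1)] $p_{e_1}<p_{e_2}$;
\item[(2)] $Q$ visits $v_2$, and it visits every profiting bank before $v_2$;
\item[(3)] $Q$ contains every rising edge, but neither $e_1$ nor $e_2$.
\end{enumerate}
\end{lemma}

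\begin{proof}
By Lemma~\ref{lem:pareto}, $\F$ and $\sig\F$ have the same saturated edges, and therefore the same active edges. A rising edge has a profiting debtor. It is also active, because in $\sig\F$ it is unsaturated and has a positive payment.

A profiting bank $w\ne v_1$ is not $v_2$ either. So $w$ keeps her incoming edges, and one of them rises. Step back to the debtor of that edge and repeat. Since active edges form no cycle, this walk arrives at $v_1$. We conclude:
\begin{itemize}
\item[($*$)] Every profiting bank is reached from $v_1$ by a path of active edges that visits only profiting banks and uses neither $e_1$ nor $e_2$.
\end{itemize}
Such a path is present in both networks and is an initial segment of $Q$. In particular, $Q$ contains all profiting banks and all rising edges.

In neither network does a rising edge enter $v_1$, since it would close an active cycle with the path ($*$) to its debtor. Thus $e_1$, $e_2$ and the other incoming edges of $v_1$ keep their payments, and
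\[
0<\sig a_{v_1}-a_{v_1}=p_{e_2}-p_{e_1}.
\]
This is (1). Bank $v_2$ therefore trades $e_2$ for an edge that pays less. As she does not lose, some other edge $g\in E^-(v_2)$ rises, and $g$ lies on $Q$. So $Q$ visits $v_2$. The paths in ($*$) avoid $v_2$, which gives (2). Finally, $Q$ enters $v_2$ through $g\neq e_2$ and never enters $v_1$, which completes (3).
\end{proof}

\paragraph{Improvement for a Given Bank}
We can now prove the main theorem of~\cite{FHW}, with an explicit bound.

\begin{theorem}\label{thm:main}
Let $v$ be any bank in a financial network with $m$ edges and edge-ranking rules. Every sequence of $v$-improving semi-positive swaps has length at most $(m^3+m)/2$, and \SemiSwapv\ is solvable in polynomial time.
\end{theorem}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,bank/.style={circle,draw,minimum size=6.5mm,inner sep=0pt}]
\node[bank] (v1) at (0,0) {$v_1$};
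\node[bank] (v) at (2,0) {$v$};
\node[bank] (w) at (4,0) {};
\node[bank] (v2) at (6,0) {$v_2$};
\node[bank] (z) at (8,0) {};
\node[bank] (u1) at (0,1.4) {$u_1$};
\node[bank] (u2) at (6,1.4) {$u_2$};
\draw[->,very thick] (v1)--(v);
\draw[->,very thick] (v)--(w);
\draw[->,very thick] (w)--(v2);
\draw[->] (v2)--(z);
\draw[->] (u1)--node[right]{$e_1$}(v1);
\draw[->,dashed] (u2)--node[right]{$e_2$}(v2);
\draw[->,dashed] (4,1.1)--(w);
\draw[->,dashed] (8,1.1)--(z);
\draw[|-|] (2,-0.6)--node[below]{$P(v)$}(8,-0.6);
\end{tikzpicture}
\caption{The horizontal path is $Q$. Thick edges rise, and side edges are dashed. The swap replaces the side edge $e_2$ by $e_1$, which pays less.}
\label{fig:path}
\end{figure}

\begin{proof}
A \emph{side edge} is an edge outside $P(v)$ that has the same creditor as some edge of $P(v)$; see Figure~\ref{fig:path}. Let $S$ be the set of side edges. Define the \emph{payment rank} of an edge and the \emph{potential} of the network by
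\[
r(e)=\bigl|\{g\in E: p_g<p_e\}\bigr|,\qquad \Psi=\sum_{e\in S}r(e).
\]
Each pair of edges is counted at most once, so $0\le\Psi\le\binom m2$. We claim that every non-saturating swap $\sigma$ in the sequence lowers $\Psi$.

As $v$ profits, Lemma~\ref{lem:path}\,(2) shows that $Q$ visits $v_1$, $v$ and $v_2$ in this order, where possibly $v=v_1$, but $v\ne v_2$. So $P(v)$ is a final segment of $Q$ that enters $v_2$ and does not enter $v_1$. By (3) it uses neither swapped edge. The active edges stay the same, so the swap leaves $P(v)$ unchanged. Hence $e_2\in S$, $e_1\notin S$, and
\[
\sig S=(S\setminus\{e_2\})\cup\{e_1\}.
\]
No edge $e\in\sig S$ lies on the simple path $Q$, so by (3) its payment is unchanged. Since no payment decreases, $\sig r(e)\le r(e)$. Moreover, $r(e_1)<r(e_2)$ by (1). The claim follows:
\[
\sig\Psi\le\sum_{e\in\sig S}r(e)=\Psi-r(e_2)+r(e_1)<\Psi .
\]

By Lemma~\ref{lem:pareto}, saturated edges stay saturated, so at most $m$ swaps are saturating. They divide the remaining swaps into at most $m+1$ periods, each of length at most $\binom m2$ by the claim. The total is at most $m+(m+1)\binom m2=(m^3+m)/2$.

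To solve \SemiSwapv, test all pairs of edges, perform any $v$-improving semi-positive swap, and repeat. Each test computes a clearing state, which takes strongly polynomial time for edge-ranking rules~\cite{BHS}.
\end{proof}

\paragraph{A Matching Lower Bound}
Linearly many periods can each have quadratic length.

\begin{proposition}\label{prop:tight}
For every $k\ge1$, some network with edge-ranking rules and $7k+2$ edges admits a sequence of $k^3+k$ swaps that are all semi-positive and $v$-improving.
\end{proposition}

\begin{proof}
The banks are $v,x,y,z,o,q$ and $s_1,\dots,s_{2k}$. Bank $s_i$ has external assets $i$, bank $q$ has $k$, and the others have none. An edge $g_i$ of liability $2k$ leads from $s_i$ to $x$ if $i\le k$, and to $y$ otherwise. The first-ranked edges of $x$ and $y$ lead to $z$ and have liabilities $\sum_{i=1}^k i$ and $\sum_{i=k+1}^{2k}i$, respectively. Let $(x_j,y_j)$ be $(x,y)$ for odd $j$ and $(y,x)$ for even $j$. For each \emph{round} $j=1,\dots,k$, add five edges:
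\[
(x_j,v),\ (v,y_j)\ \text{ of liability }k^2+1,\qquad (y_j,z),\ (o,x_j),\ (q,z)\ \text{ of liability }1 .
\]
Every bank ranks these edges by round.

We describe the swaps together with feasible payments. Initially $g_i$ carries $i$, the edges of $q$ and the first-ranked edges of $x$ and $y$ are saturated, and all other payments are $0$. At the start of round $j$, bank $x_j$ holds $g_1,\dots,g_k$ and $y_j$ holds the other $g_i$. Among the round edges leaving $v$, $x$ and $y$, those of earlier rounds are saturated and the rest are unpaid.

As long as there is an $i$ such that $x_j$ holds $g_i$ and $y_j$ holds $g_{i+1}$, swap these two edges and add one unit of payment along $x_j\to v\to y_j$. Each step raises the sum of the indices held by $x_j$ by one, so after $k^2$ steps she holds $g_{k+1},\dots,g_{2k}$. Then swap this round's edges $(o,x_j)$ and $(q,z)$, and add one unit along $x_j\to v\to y_j\to z$. This saturates all three edges and sets up round $j+1$. In each of the $k(k^2+1)$ swaps, $x_j$ and $v$ gain one unit and the other creditor breaks even.

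It remains to check that these feasible payments are the clearing payments. The banks $o,q,s_i$ have no incoming edges, so their payments are fixed. After the last swap, all edges leaving $v,x,y$ are saturated, and no payment can be larger. At any earlier time, the first unsaturated edges of these three banks form a path $x_j\to v\to y_j\to z$. A greater feasible vector would therefore give more to $z$. But the assets of $z$ already equal $\sum_w a^x_w$, and by~\eqref{eq:conserve} no feasible vector gives her more.
\end{proof}

\section{Conclusion}
Convergence of $v$-improving semi-positive swaps follows from comparing two clearing states directly and counting payment ranks along one path. The worst-case number of swaps is $\Theta(m^3)$. The assumption that $v$ profits serves only to locate this path and to keep it fixed during a period. Without it, different swaps may act on different paths, and our potential does not apply. We leave open the question from~\cite{FHW} of whether a network without any semi-positive swap can always be reached by such swaps in polynomial time.

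\appendix

\section{Missing Proof in Section~\ref{sec:char}}
\label{app}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
(1) Suppose that $v_1$ and $v_2$ both gain at least $\varepsilon>0$. Then $\va\le\sig\va$ by Lemma~\ref{lem:pareto}. The right side of~\eqref{eq:conserve} is the same for $\F$ and $\sig\F$, so it vanishes at both $\va$ and $\sig\va$. It is also non-decreasing in $\vb$. Hence $|\Phi(\vb)|=|\vb|$ whenever $\va\le\vb\le\sig\va$. Put
\[
K=\{\vb:\ \va\le\vb\le\sig\va,\ \ |\vb|\ge|\va|+\varepsilon\},\qquad T_w(\vb)=\min\{\Phi_w(\vb),\sig a_w\}.
\]

We check that $T$ maps $K$ into itself. Let $\vb\in K$. Monotonicity gives $\va\le T(\vb)\le\sig\va$. If $T(\vb)=\Phi(\vb)$, then $|T(\vb)|=|\vb|$. Otherwise $\Phi_w(\vb)>\sig a_w\ge\sig\Phi_w(\vb)$ for some $w$. This forces $w\in\{v_1,v_2\}$, and so $T_w(\vb)=\sig a_w\ge a_w+\varepsilon$. In both cases $T(\vb)\in K$.

As $T$ is monotone and continuous, its iterates on $\sig\va\in K$ decrease to some $\vb\in K$ with $\vb=T(\vb)\le\Phi(\vb)$. Then $\vb\le\va$ by~\eqref{eq:tarski}, which contradicts $\vb\in K$.

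(2) A semi-positive swap is Pareto-improving by Lemma~\ref{lem:pareto}. Conversely, let $\sigma$ be Pareto-improving, so that neither creditor loses. If neither of them profited, Lemma~\ref{lem:pareto} for the reverse swap would give $\va\ge\sig\va$, and no bank would profit. Thus at least one creditor profits, and by (1) exactly one does.
\end{proof}

\end{document}
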